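\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mdframed,hyperref}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\plog}{\mathrm{polylog}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\mc}{\mathcal}

\title{Tight Hardness of Learning DNFs using Polynomially Many Halfspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
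\maketitle

\begin{abstract}
Ghoshal and Saket showed that it is NP-hard to weakly learn a $2$-term DNF, or a noisy {\sf AND}, by a function of constantly many halfspaces. We raise the number of halfspaces to a polynomial and determine its exponent. For every $\eps>0$, given $\poly(n)$ labeled points of $\{0,1\}^n$, it is NP-hard under randomized reductions to tell the following cases apart.
\begin{itemize}
\item YES Case. A $2$-term DNF is correct on every point, and each of its terms alone is correct on all but a $2^{-(\log n)^{1-\eps}}$ fraction.
\item NO Case. For every $\ell$, no function of $\ell$ halfspaces is correct on more than a $1/2+\ell\cdot n^{-1/3+\eps}$ fraction.
\end{itemize}
The exponent $1/3$ is optimal for this problem: in the YES case we efficiently find a function of $O(n^{1/3}\log n)$ halfspaces that is correct on every point. For a noisy {\sf AND} alone we show that the optimal exponent is $1/2$. We also prove, for every constant $d$, that $(d+1)$-term DNFs and noisy {\sf AND}s are hard to learn with advantage $n^{-\Omega(1)}$ by any function of $n^{\Omega(1)}$ polynomial thresholds of degree $d$.
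\end{abstract}

\section{Introduction}

A $t$-term DNF is an {\sf OR} of $t$ {\sf AND}s of literals. For constant $t$, the complexity of learning such formulas in the PAC model depends on what the learner may output. Valiant~\cite{Val84} learns them in polynomial time by CNFs with $n^{O(t)}$ clauses. In contrast, it is NP-hard to learn a $2$-term DNF by a $2$-term DNF~\cite{PV88} or by a DNF with any constant number of terms~\cite{ABFKP08}. Khot and Saket~\cite{KS08} extended this to \emph{weak} learning, where accuracy slightly above $1/2$ suffices. A closely related task is to learn a \emph{noisy} {\sf AND}, one that is correct on all but a small fraction of the examples. Feldman, Guruswami, Raghavendra and Wu~\cite{FGRW12} proved that weakly learning it by one halfspace is NP-hard.

Ghoshal and Saket~\cite{GS19} unified these results. For all constants $\ell,\nu,\zeta>0$, they showed that it is NP-hard to achieve accuracy $1/2+\nu$ with any Boolean function of $\ell$ halfspaces, even when a $2$-term DNF fits all the examples and one of its terms fits a $1-\zeta$ fraction. Since $n$ halfspaces can read off the entire point, this leaves a wide range open.
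\begin{equation}
\text{How many halfspaces does an efficient algorithm need to fit a $2$-term DNF?}\label{eq:question}
\end{equation}
We show that the answer is $n^{1/3\pm o(1)}$. As in~\cite{GS19}, the input is an explicit distribution $\mc D$ on $\{0,1\}^n\times\{0,1\}$, here the uniform distribution on a list of $\poly(n)$ examples. The \emph{accuracy} of $f$ is $\Pr_{(x,a)\sim\mc D}[f(x)=a]$.

\begin{theorem}\label{thm:main}
Fix $\eps\in(0,1/3)$ and put $\zeta=2^{-(\log n)^{1-\eps}}$. It is NP-hard, under randomized polynomial-time reductions, to distinguish the following cases.
\begin{itemize}
\item \textnormal{YES Case:} There are {\sf AND}s $\mc A_1,\mc A_2$ such that $\mc A_1\vee\mc A_2$ has accuracy $1$ and each $\mc A_i$ has accuracy at least $1-\zeta$.
\item \textnormal{NO Case:} For every $\ell$, every Boolean function of $\ell$ halfspaces has accuracy at most $\frac12+\ell\cdot n^{-1/3+\eps}$.
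\end{itemize}
If the YES case only asks for an {\sf AND} of accuracy $1-\zeta$, then hardness holds with $\frac12+\ell\cdot n^{-1/2+\eps}$ in the NO case.
\end{theorem}

Neither exponent can be improved unless $\mathrm{NP}=\mathrm{RP}$.

\begin{theorem}\label{thm:upper}
Given $m$ examples consistent with a $2$-term DNF, one can find in randomized polynomial time a function of $O(n^{1/3}\log m)$ halfspaces that is correct on all of them. Given $m$ arbitrary examples, one can likewise find a function of $O(n^{1/2}\log m)$ halfspaces whose accuracy is the best possible among all Boolean functions.
\end{theorem}

Ghoshal and Saket asked whether noisy {\sf AND}s remain hard for functions of \emph{polynomial threshold functions} (PTFs). Our reduction handles polynomially many of these as well.

\begin{theorem}\label{thm:ptf}
For every $d\in\mathbb N$ and $\eps\in(0,1/3)$ there is $c>0$ such that, with $\zeta$ as above, it is NP-hard under randomized polynomial-time reductions to distinguish the following cases.
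\begin{itemize}
\item \textnormal{YES Case:} A $(d+1)$-term DNF has accuracy $1$, and each of its terms has accuracy at least $1-\zeta$.
\item \textnormal{NO Case:} For every $\ell$, every Boolean function of $\ell$ degree-$d$ PTFs has accuracy at most $\frac12+\ell\cdot n^{-c}$.
\end{itemize}
\end{theorem}

The degree here is optimal, since linear programming fits a $(d+1)$-term DNF by a single PTF of degree $d+1$.

In the PAC model, Theorem~\ref{thm:main} implies that, unless $\mathrm{NP}=\mathrm{RP}$, no polynomial-time algorithm weakly learns $2$-term DNFs by functions of $n^{1/3-\eps}$ halfspaces. The hypotheses of Theorem~\ref{thm:upper} use lookup tables and need not generalize. Proposition~\ref{prop:pac} gives a PAC learner with $\tilde O(\sqrt n)$ halfspaces, so in that model the exponent lies between $1/3$ and $1/2$; we leave its exact value open. We also note that our reductions are randomized, whereas that of~\cite{GS19} is deterministic. This does not change the assumption needed to rule out PAC learners.

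\subsection{Other Related Work}

NP-hardness of weak learning is known for richer concepts: for intersections of two halfspaces against functions of constantly many halfspaces~\cite{KS11}, and for noisy halfspaces against a PTF of constant degree~\cite{BGS18}. Average-case and cryptographic assumptions give hardness against arbitrary efficient hypotheses, both for noisy {\sf AND}s and for DNFs with a growing number of terms~\cite{DS16,DV21,Var26}. Results of that kind cannot hold for constantly many terms, by Valiant's algorithm. For question~\eqref{eq:question}, the closest earlier work that we know of is~\cite{GS19}.

\subsection{Overview of the Reduction}

We keep two ideas from~\cite{GS19}. The first is to pair a negative point $x^0$ with a positive point $x^1$. If each halfspace rarely separates the pair, a union bound handles any function of many halfspaces. The second is to replace a coordinate by a \emph{cloud} of copies, so that random noise in one cloud can hide a single $1$ in another.

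The analysis in~\cite{GS19} decodes a halfspace into a labeling of Label Cover. Handling polynomially many halfspaces in this way would call for Label Cover with polynomially small soundness error. We use verifiers with many queries instead. A cloud corresponds to an accepting \emph{view} of a test, and a view consists of \emph{keys}, each of which is a query together with its answer. We obtain $x^1$ from $x^0$ by switching on one coordinate in each view of a random test. After negating the labels, the target is a CNF whose clauses collect the views of a correct proof.

\subsection{Simplified Distribution and Sketch of Analysis}

Consider first a noisy {\sf OR}. Pick a test, and put a \emph{token} on a small random fraction of the possible answers to each of its queries. In $x^0$, fill with noise every cloud, of any test, whose view holds a token. The correct proof rarely holds a token, so its {\sf OR} is usually false at $x^0$. It is always true at $x^1$.

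Now fix a halfspace. Rank the answers to each query by the weights of the clouds that contain them, and list the top few. With overwhelming probability every list used by the test receives a token. Thus the noise hides every view that contains an unlisted answer. In the NO case, almost no test has a view made entirely of listed answers.

Two further ingredients are needed. For perfect completeness we use $t$ independent tests and $t$ \emph{sides}, one for each clause. A cloud records a view for each of the $t$ tests. On side $s$ it receives noise only if a token of another view \emph{dominates} all the tokens of its $s$th view. Domination is arranged so that the correct proof cannot receive noise on all sides at once.

For the optimal exponent, a verifier with error $1/L$ must have only $L^{\eps}$ views per test. This is the requirement of low amortized free bit complexity, familiar from the hardness of Clique~\cite{Has99}. We need it to hold even against provers who offer $2^{(\log n)^{1-\eps}}$ answers to each query. We construct such a verifier from the low-error PCP of~\cite{DFKRS11}.

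\subsection{Organization}

Section~\ref{sec:prelim} states our tools and defines token systems, the starting point of the reduction. Section~\ref{sec:red} describes the reduction, and Sections~\ref{sec:complete} and~\ref{sec:sound} analyze it. Section~\ref{sec:token} constructs the token systems. Section~\ref{sec:upper} gives the algorithms, and Appendix~\ref{sec:anti} proves the anti-concentration bounds.

\section{Preliminaries}\label{sec:prelim}

Logarithms are binary, and $N$ denotes the size of a SAT instance, assumed large. A degree-$d$ PTF is a function $\mathbf 1\{P(x)\ge0\}$ on the Boolean cube, with $P$ multilinear of degree at most $d$. A function \emph{separates} two points if it takes different values on them. We write $\partial_iP=P|_{x_i=1}-P|_{x_i=0}$, and $\partial_I$ for the iterated derivative.

In the next two lemmas the coordinates of $x$ are i.i.d.\ bits with mean in $[\pi_0,1-\pi_0]$. Constants may depend on the fixed number $\pi_0>0$. The first lemma is Erd\H os's argument for the Littlewood--Offord problem~\cite{Erd45}. The second is in the spirit of the sensitivity bounds for PTFs in~\cite{Kan14,KKL17}.

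\begin{lemma}\label{lem:LO}
Let $G:\{0,1\}^j\to\R$. Suppose each $\partial_iG$ has constant sign and absolute value at least $w>0$. Then $\Pr[|G(x)|\le aw]=O(a/\sqrt{1+j})$ for all $a\ge1$.
\end{lemma}

\begin{lemma}\label{lem:insens}
For every $d$ there is $C$ such that the following holds for all $\xi\in(0,1/2]$ and $Q\ge\xi^{-C}$. If $P$ is a multilinear polynomial of degree at most $d$ in $Q$ variables and $i\in[Q]$ is uniform, then $\Pr_{x,i}\big[|\partial_iP(x)|>\xi|P(x)|\big]\le\xi$.
\end{lemma}

\subsection{Domination}

Consider a digraph whose vertices are divided into parts $V_1,\dots,V_t$. A directed cycle is \emph{rainbow} if it meets each part at most once. A vertex $v\in V_g$ \emph{dominates} a set $Z$ if $v\notin Z$ and $z\to v$ for every $z\in Z\setminus V_g$. Digraphs of large girth in which all small sets are dominated were constructed in~\cite{AHLNVW15}. We only need to exclude rainbow cycles, which allows a simple construction with a good size bound.

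\begin{lemma}\label{lem:digraph}
For fixed $t$ and every $K\ge2$, one can construct in time $2^{K^{O_t(1)}}$ a digraph with $t$ parts and no rainbow cycle, in which every set of at most $K$ vertices has a dominating vertex in every part.
\end{lemma}

\begin{proof}
For $t=1$ take $K+1$ isolated vertices. For $t>1$, start with the digraph for $t-1$ and $K^2$. Let $V_t$ consist of the pairs $(Y,j)$, where $Y$ is a set of at most $K$ old vertices and $0\le j\le K$. Add an arc to $(Y,j)$ from each vertex of $Y$, and an arc from $(Y,j)$ to each old vertex that dominates $Y$. The size bound follows by induction.

Suppose a rainbow cycle contains $y\to(Y,j)\to v$. Then $y\in Y$ and $v\notin Y$, so $y$ and $v$ are distinct and lie in different parts. Hence $y\to v$ is an arc. Using it gives a rainbow cycle in the old digraph, which is impossible.

Let $|Z|\le K$. Some $(Z\setminus V_t,j)$ lies outside $Z$ and dominates it. For $g<t$, replace each $(Y,j)\in Z$ by the elements of $Y$. The resulting set has at most $K^2$ vertices, and any vertex of $V_g$ that dominates it also dominates $Z$.
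\end{proof}

\subsection{Token Systems}

\begin{definition}
A \emph{token system} over a nonempty finite set $V$ of tokens has a set $\Gamma$ of \emph{keys} and a set $T$ of \emph{tests}. Each test $p$ has its own set $\Lambda_p$ of \emph{views}, and $\Lambda$ is the disjoint union of these sets. Each view $a$ has a nonempty set of keys $\Gamma(a)$. Each test $p$ gives a set of tokens $\tau_p(\gamma)\subseteq V$ to each key $\gamma$. For every $a\in\Lambda$ put $\tau_p(a)=\bigcup_{\gamma\in\Gamma(a)}\tau_p(\gamma)$.
\begin{itemize}
\item The system has \emph{load} $K$ if $|\tau_p(a)|\le K$ whenever $a\in\Lambda_p$.
\item It is \emph{$\zeta$-complete} if there are \emph{honest} views $a_p^*\in\Lambda_p$, one per test, such that $\tau_p(a^*_{p'})\subseteq\tau_p(a_p^*)$ for all $p,p'$, and $\Pr_p[\tau_p(a_p^*)\ne\emptyset]\le\zeta$.
\item A test $p$ is \emph{good} for $h:\Gamma\to\R\cup\{\infty\}$ if, for all $a\in\Lambda_p$ and $v\in V$, there are keys $\gamma\in\Gamma(a)$ and $\gamma'\in\Gamma$ with $v\in\tau_p(\gamma')$ and $h(\gamma')\ge h(\gamma)$. The system is \emph{$\delta$-sound} if, for every $h$, at least a $1-\delta$ fraction of the tests are good for $h$.
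\end{itemize}
\end{definition}

The following theorem is proved in Section~\ref{sec:token}.

\begin{theorem}\label{thm:token}
Fix $\eta\in(0,1/10)$ and integers $A\ge1$, $B\ge4$. There is a randomized polynomial-time algorithm that takes a SAT instance of size $N$ and a set $V$ with $\log|V|\le\sqrt{\log N}$, and outputs a token system over $V$ of load $K=\lceil(\log N)^{4\eta}\rceil$. The system has at most $F$ keys, at most $F$ views per test, and $L=F^B$ tests, where $N^A\le F\le N^{O(1)}$ and $F$ depends neither on $V$ nor on the coins. With probability $1-o(1)$:
\begin{itemize}
\item \textnormal{(YES)} If the instance is satisfiable, the system is $2^{-(\log N)^{1-4\eta}}$-complete.
\item \textnormal{(NO)} Otherwise, the system is $(F/L)$-sound.
\end{itemize}
\end{theorem}

\section{Hardness Reduction}\label{sec:red}

\begin{theorem}\label{thm:red}
Fix $d\ge1$ and $\eps\in(0,1/3)$, and let $t=d+1$. There are $c>0$ and a randomized polynomial-time reduction from SAT to samplers for pairs $(x^0,x^1)$ of points of $\{0,1\}^n$, with $N\le n\le N^{O(1)}$, such that with probability $1-o(1)$:
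\begin{itemize}
\item {\bf Completeness:} For a satisfiable instance there are {\sf OR}s $\mc C_1,\dots,\mc C_t$ whose conjunction is always true at $x^1$ and always false at $x^0$. Each $\mc C_s$ is true at $x^0$ with probability at most $\zeta/2$, where $\zeta=2^{-(\log n)^{1-\eps}}$.
\item {\bf Soundness:} For an unsatisfiable instance, every degree-$d$ PTF separates $x^0$ and $x^1$ with probability at most $n^{-c}$. For $d=1$ one may take $c=1/3-\eps/2$.
\end{itemize}
\end{theorem}

To deduce Theorem~\ref{thm:ptf} and the first part of Theorem~\ref{thm:main}, draw $n^{d+3}$ pairs. Label each $x^0$ by $1$ and each $x^1$ by $0$, and let $\mc A_s=\neg\mc C_s$. The events ``$f$ separates the pair'', for degree-$d$ PTFs $f$, form a class of VC dimension $O(n^d)$. By uniform convergence~\cite{VC71}, with probability $1-o(1)$ the sample preserves all their probabilities to within $1/n$, and likewise those of the events $\mc C_s(x^0)=1$. A function of $\ell$ PTFs is correct on exactly one point of any pair that none of them separates. Its accuracy in the NO case is therefore at most $\frac12+\frac\ell2(n^{-c}+n^{-1})\le\frac12+\ell n^{-c}$, as we may assume $c\le1$. The second part of Theorem~\ref{thm:main} is proved in Section~\ref{sec:and}.

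{\it Parameters.} Let $J=[t]\times[d]\times[d]$, ordered arbitrarily, and let $J_s=\{s\}\times[d]\times[d]$. Take the digraph of Lemma~\ref{lem:digraph} for sets of size $d^2K$, where $K=\lceil(\log N)^{4\eta}\rceil$. Choose the constant $\eta<\eps/4$ so small that this digraph has at most $2^{\sqrt{\log N}}$ vertices. For each $s\in[t]$ and $j\in J_s$, use Theorem~\ref{thm:token} to build a system over $V_s$, with tests $T^j$ and views $\Lambda^j$. Put $\bT=\prod_jT^j$.

{\it Coordinate set.} A \emph{cloud} is a pair $(s,\ba)$, where $s\in[t]$ is its \emph{side} and $\ba\in\prod_j\Lambda^j$. Each cloud has $Q$ coordinates of its own. Let $n_0$ be the number of clouds. The sizes are chosen as follows.
\begin{itemize}
\item If $d=1$, there are two systems. Both use $A=1$ and the same large $B$, and we set $Q=L$. We add coordinates that are always zero so that $n=2F^2L^3$.
\item If $d\ge2$, use $B=4$ and choose the constants $A$ successively, so that the soundness error $\delta_j$ of system $j$ satisfies
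\begin{equation}\label{eq:hier}
\delta_j\prod_{i<j}|T^i|\le N^{-2}.
\end{equation}
Put $\xi=\big(Nd\,2^{|J|}\,|\bT|\,(n_0+1)^d\big)^{-1}$ and $Q=\lceil\xi^{-C}\rceil$, with $C$ from Lemma~\ref{lem:insens} for $\pi_0=1/(|J|+1)$. If necessary, pad so that $n\ge N$.
\end{itemize}
In both cases $n=N^{O(1)}$.

{\it Pair distribution.} Fix $\bp\in\bT$. A cloud $(s,\ba)$ is \emph{current} if $a_j\in\Lambda_{p_j}$ for all $j\in J$. An index $j\in J\setminus J_s$ \emph{marks} $(s,\ba)$ if
\begin{equation}\label{eq:mark}
a_i\in\Lambda_{p_i}\text{ for all }i\in J_s,\quad\text{and some token of }\tau_{p_j}(a_j)\text{ dominates }\bigcup_{i\in J_s}\tau_{p_i}(a_i).
\end{equation}
The distribution is given in Figure~\ref{fig:dist}.

\begin{figure}[h]
\begin{mdframed}
Make all the following choices uniformly and independently.
\begin{enumerate}
\item Choose $\bp\in\bT$.
\item For each coordinate $y$ of each cloud, choose $z_y\in J\cup\{0\}$. Set $x^0_y=1$ if $z_y$ marks the cloud of $y$, and $x^0_y=0$ otherwise.
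\item Choose one coordinate $y_\kappa$ in each cloud $\kappa$.
\item Obtain $x^1$ from $x^0$ by setting coordinate $y_\kappa$ to $1$ for every current cloud $\kappa$.
\end{enumerate}
\end{mdframed}
\caption{The distribution of $(x^0,x^1)$}\label{fig:dist}
\end{figure}

\begin{observation}\label{obs:dist}
For fixed $\bp$, the coordinates of $x^0$ are independent. Within a marked cloud they have a common mean in $[\pi_0,1-\pi_0]$, where $\pi_0=1/(|J|+1)$. For fixed $z$, a coordinate $x^0_y$ on side $s$ depends only on the tests $p_i$ with $i\in J_s\cup\{z_y\}$.
\end{observation}

\section{Completeness}\label{sec:complete}

Let $\mc C_s$ be the {\sf OR} of all coordinates in the clouds $(s,\ba)$ for which every $a_j$ is honest. One such cloud is current, so $\mc C_s(x^1)=1$.

Put $Z_s=\bigcup_{i\in J_s}\tau_{p_i}(a^*_{p_i})\subseteq V_s$. Suppose $\mc C_s(x^0)=1$. Then some $j\in J_g$, with $g=g(s)\ne s$, marks an honest cloud $(s,\ba)$. By~\eqref{eq:mark}, $a_i=a_{p_i}^*$ for $i\in J_s$. By completeness, $\tau_{p_j}(a_j)\subseteq Z_g$. Hence some $v_s\in Z_{g(s)}$ dominates $Z_s$.

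If this happened for every $s$, we would have $v_s\to v_{g(s)}$ for every $s$. A cycle of the map $g$ would then give a rainbow cycle. So some $\mc C_s$ is false at $x^0$.

Finally, $\mc C_s(x^0)=1$ requires some $Z_g$ to be nonempty. This has probability at most $|J|\,2^{-(\log N)^{1-4\eta}}\le\zeta/2$, because $4\eta<\eps$ and $\log n=O(\log N)$.

\section{Soundness Analysis}\label{sec:sound}

\subsection{Halfspaces}

The next lemma says that a coordinate switched on in Step 4 is usually outweighed by many noisy coordinates.

\begin{lemma}\label{lem:count}
Consider an $(F/L)$-sound system from Theorem~\ref{thm:token}, a token $v$, and weights $w:\Lambda\times[L]\to\R_{\ge0}$. Let $\nu_p(a,i)$ count the pairs $(a',i')$ with $v\in\tau_p(a')$ and $w(a',i')\ge w(a,i)$. Then
\[
\E_{p\in T,\,i\in[L]}\sum_{a\in\Lambda_p}\frac1{\sqrt{1+\nu_p(a,i)}}=O\!\left(\frac{F^2\log L}{L}\right).
\]
\end{lemma}

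\begin{proof}
For each key $\gamma$, list the pairs $(a,i)$ with $\gamma\in\Gamma(a)$ in order of nonincreasing weight. The list has length at most $FL^2$. Let $\mathrm{rk}_\gamma(a,i)$ be the position of $(a,i)$ in it. For each power of two $b\le FL^2$, let $h_b(\gamma)$ be the $b$th weight in this list, or $-1$ if there is none. All but an $O(F\log L/L)$ fraction of the tests are good for every $h_b$. The remaining tests contribute $O(F^2\log L/L)$.

Let $p$ be good for every $h_b$, and let $a\in\Lambda_p$ and $i\in[L]$. Let $b$ be the largest power of two not exceeding $\min_{\gamma\in\Gamma(a)}\mathrm{rk}_\gamma(a,i)$. Then $h_b(\gamma)\ge w(a,i)$ for all $\gamma\in\Gamma(a)$. By goodness, some $\gamma'$ has $v\in\tau_p(\gamma')$ and $h_b(\gamma')\ge w(a,i)$. Its first $b$ pairs show that $\nu_p(a,i)\ge b$. Charge $(a,i)$ to a key attaining the minimum rank. The good tests then contribute at most
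\[
\frac1{L^2}\sum_{\gamma\in\Gamma}\sum_{j\le FL^2}\sqrt{2/j}=O(F^{3/2}/L).\qedhere
\]
\end{proof}

Now let $d=1$, identify $J$ with $\{1,2\}$, and fix a halfspace $\sum_yw_yx_y\ge\theta$. Condition on $\bp$ and all the $y_\kappa$. For a current cloud $\kappa$, let $\nu_\kappa$ count the coordinates $y$ in marked clouds with $|w_y|\ge|w_{y_\kappa}|$.

There are at most $2F^2$ current clouds. Let $W$ be the largest value of $|w_{y_\kappa}|$ among them. Separation requires $W>0$ and $|\sum_yw_yx^0_y-\theta|\le2F^2W$. Apply Lemma~\ref{lem:LO} to the marked coordinates with $|w_y|\ge W$, fixing the others. The probability of separation is at most
\begin{equation}\label{eq:sep}
O(F^2)\sum_{\kappa\text{ current}}(1+\nu_\kappa)^{-1/2}.
\end{equation}
To bound the expected contribution of side $1$, fix $p_1$ and one of the at most $F$ views $a_1\in\Lambda_{p_1}$. Choose $v\in V_2$ dominating $\tau_{p_1}(a_1)$. Every cloud $(1,(a_1,a'))$ with $v\in\tau_{p_2}(a')$ is marked. So Lemma~\ref{lem:count} applies to system $2$, with the weights $|w_y|$ on the clouds $(1,(a_1,\cdot))$. Side $2$ is symmetric.

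The expectation of~\eqref{eq:sep} is therefore $O(F^5\log L/L)$. Since $n=2F^2L^3$ and $F=L^{1/B}$, this is at most $n^{-1/3+\eps/2}$ for large $B$. This proves Theorem~\ref{thm:red} for $d=1$.

\subsection{Noisy {\sf AND}}\label{sec:and}

For the second part of Theorem~\ref{thm:main}, use one system with a single token. Each view is now a cloud of $L$ coordinates, and we pad to $n=FL^2$. Choose a random test $p$. In $x^0$, put independent fair bits in the clouds $a$ with $\tau_p(a)\ne\emptyset$, and zeros elsewhere. For $x^1$, also switch on a random coordinate of each $a\in\Lambda_p$.

In the YES case the {\sf OR} of the honest clouds is true at $x^1$. It is true at $x^0$ only if $\tau_p(a^*_p)\ne\emptyset$, which has probability at most $\zeta/2$. In the NO case at most $F$ coordinates change, so~\eqref{eq:sep} holds with $O(F)$ in place of $O(F^2)$. By Lemma~\ref{lem:count}, a halfspace separates the pair with probability $O(F^3\log L/L)\le n^{-1/2+\eps}$ for large $B$. Sampling as in Section~\ref{sec:red} completes the proof.

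\subsection{Polynomial Thresholds}

Let $d\ge2$. The effect of a coordinate on a polynomial now depends on the noise elsewhere. We control it by an alternating sum over a cube of test tuples, as in lower bounds for multiparty communication~\cite{BNS92}. Given alternative tests $p'_j$, write $\bp^U$ for $\bp$ with $p_j$ replaced by $p'_j$ for all $j\in U$.

\begin{lemma}\label{lem:box}
For every $\mu:\bT\to\R$, the following holds with probability at least $1-|J|/N$ over $\bp$. Let $W\subseteq J$, and for each $j\in W$ let $a_j\in\Lambda_{p_j}$ and let $v_j$ be a token of system $j$. Then there are tests $p'_j$, $j\in W$, such that $v_j\in\tau_{p'_j}(a_j)$ and $\mu(\bp^U)\le\mu(\bp)$ for all $U\subseteq W$.
\end{lemma}

\begin{proof}
Fix $j$, a tuple $(p'_i)_{i<j}$ and a token $v$. For $q\in T^j$, let $\mu_j(q)$ be the maximum of $\mu$ over the tuples $\bp^U$, $U\subseteq\{i:i<j\}$, with their $j$th entry replaced by $q$. Define
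\[
h(\gamma)=\min\{\mu_j(q):v\in\tau_q(\gamma)\},\qquad\min\emptyset=\infty.
\]
This function does not depend on $p_j$. There are at most $N$ tokens. By~\eqref{eq:hier} and a union bound, with probability at least $1-|J|/N$ each $p_j$ is good for all the functions $h$ so defined.

Assume this, and choose the $p'_j$ in order, with $p'_j=p_j$ for $j\notin W$. When we reach $j\in W$, the earlier choices ensure that $\mu_j(p_j)\le\mu(\bp)$. Take $h$ for $v=v_j$. Goodness gives $\gamma\in\Gamma(a_j)$ and $\gamma'$ with $v_j\in\tau_{p_j}(\gamma')$ and
\[
h(\gamma)\le h(\gamma')\le\mu_j(p_j)\le\mu(\bp).
\]
Let $p'_j$ attain the minimum defining $h(\gamma)$.
\end{proof}

Fix $P$ of degree at most $d$. Write $x(\bq)$ for the point produced by Step 2 from the tests $\bq$ and the choices $z$, so that $x^0=x(\bp)$. For a set $I$ of clouds, let $P_I$ be the derivative of $P$ in the coordinates $y_\kappa$, $\kappa\in I$.

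We first claim that, with probability at least $1-1/N$ over $z$ and the $y_\kappa$,
\begin{equation}\label{eq:marked}
|P_I(x(\bq))|\le\xi|P(x(\bq))|\quad\text{for all $\bq\in\bT$ and all sets $I$ of $1$ to $d$ clouds marked under $\bq$.}
\end{equation}
Indeed, fix $\bq$ and $I$ and take the derivatives one at a time. At each step, fix the earlier $y_\kappa$ and the coordinates outside the next cloud, and apply Lemma~\ref{lem:insens}. The failure probability is at most $d\xi$. There are at most $|\bT|(n_0+1)^d$ choices of $\bq$ and $I$, which proves the claim.

Fix $z$ and the $y_\kappa$ satisfying~\eqref{eq:marked}. Let $\bp$ satisfy Lemma~\ref{lem:box} for $\mu(\bq)=|P(x(\bq))|$.

\begin{claim}\label{cl:current}
For every set $I$ of $1$ to $d$ current clouds, $|P_I(x^0)|\le2^{|J|}\xi|P(x^0)|$.
\end{claim}

\begin{proof}
Write $I=\{\kappa_1,\dots,\kappa_e\}$ with $\kappa_k=(s_k,\ba^k)$, and let $S=\{s_1,\dots,s_e\}$. Define disjoint sets of indices
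\[
W_k=\{(g,k,b):g\notin S,\ b\in[d]\},\qquad W=W_1\cup\dots\cup W_e.
\]
For $j=(g,k,b)\in W_k$, choose $v_j\in V_g$ dominating $\bigcup_{i\in J_{s_k}}\tau_{p_i}(a^k_i)$, a set of size at most $d^2K$. Apply Lemma~\ref{lem:box} with these tokens and the views $a^k_j$. No test indexed by $J_{s_k}$ is changed. Thus $\kappa_k$ is marked under $\bp^U$ whenever $U\subseteq W$ meets $W_k$.

Put $\Phi(U)=P_I(x(\bp^U))$, and fix $k$. A monomial of $P_I$ has at most $d-e$ coordinates. Since $|S|+d-e<t$, some side $g\notin S$ contains none of them. Since $d-e<d$, some index $(g,k,b)$ differs from $z_y$ for all its coordinates $y$. By Observation~\ref{obs:dist}, the value of the monomial does not depend on the test with this index. Summing over monomials gives
\[
\sum_{U'\subseteq W_k}(-1)^{|U'|}\Phi(U\cup U')=0\qquad\text{for all }U\subseteq W\setminus W_k.
\]
Use this identity for $k=1,\dots,e$ in turn. It expresses $\Phi(\emptyset)$ as a signed sum of at most $2^{|J|}$ values $\Phi(U)$ in which $U$ meets every $W_k$. For such $U$ all clouds of $I$ are marked, so $|\Phi(U)|\le\xi\mu(\bp^U)\le\xi\mu(\bp)$ by~\eqref{eq:marked}.
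\end{proof}

By multilinearity, $P(x^1)-P(x^0)$ is a sum of at most $(n_0+1)^d$ of the values in Claim~\ref{cl:current}. Hence $|P(x^1)-P(x^0)|\le|P(x^0)|/N$. The two values therefore have the same sign, or both vanish. The PTF separates the pair with probability at most $(|J|+1)/N\le n^{-c}$ for some constant $c>0$. This completes the proof of Theorem~\ref{thm:red}.

\section{Constructing Token Systems}\label{sec:token}

Put $\lambda=(\log N)^{1-\eta}$. We use two known results.

\begin{theorem}[\cite{DFKRS11}]\label{thm:dfkrs}
There is a polynomial-time reduction from SAT to systems of quadratic equations over a field $\mathbb F$ of size $2^{\Theta(\lambda)}$, with $O_\eta(1)$ variables per equation. Satisfiable instances give solvable systems. For unsatisfiable instances, every assignment satisfies at most a $2/|\mathbb F|$ fraction of the equations.
\end{theorem}

\begin{theorem}[Assignment testers~\cite{BGHSV06,DR06}]\label{thm:tester}
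For every $\delta>0$ there are $\delta'>0$ and a polynomial-time algorithm that turns a Boolean circuit with input $x$ into a $3$-CNF $\psi(x,y)$ with the following properties. If the circuit accepts $x$, then some $y$ satisfies $\psi(x,y)$. If $x$ has relative distance at least $\delta$ from every accepted input, then every $y$ violates at least a $\delta'$ fraction of the clauses.
\end{theorem}

Our intermediate instances have a constant gap inside almost every one of many small pieces.

\begin{definition}
A \emph{tiled CSP} with $D$ types and width $w$ has size $\poly(N)$, where $D$, $w$ and the alphabet are constant. Its variables are partitioned into \emph{tables} of size $\plog(N)$, and each table has a type in $[D]$. A \emph{tile} consists of one table of each type and a list of $\plog(N)$ constraints, each reading $w$ variables from each of these tables. Tiles may share tables.

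A polynomial-time reduction from SAT to tiled CSPs has \emph{soundness $s$} if the following holds. Satisfiable instances give satisfiable CSPs. For unsatisfiable instances and every assignment, at most a $2^{-\Omega(\lambda)}$ fraction of the tiles have more than an $s$ fraction of their constraints satisfied.
\end{definition}

We describe the constraints of a tile by a random experiment; the list contains one constraint for each outcome.

\begin{observation}\label{obs:cand}
In the NO case, give each table $2^{o(\lambda)}$ candidate assignments. In all but a $2^{-\Omega(\lambda)}$ fraction of the tiles, every choice of candidates satisfies at most an $s$ fraction of the constraints.
\end{observation}

To see this, choose a random candidate for each table. Any given choice for the $D$ tables of a tile occurs with probability $2^{-o(\lambda)}$.

\subsection{Small Soundness with a Fixed Number of Types}

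\begin{lemma}\label{lem:base}
There is a reduction to tiled CSPs of width $1$ with some constant soundness $s_0<1$. Moreover, the distribution of the variable that a random constraint reads from a table is the same in all tiles containing that table.
\end{lemma}

\begin{proof}
Start from Theorem~\ref{thm:dfkrs}, padding so that each equation has exactly $D_0$ distinct variables. Encode field elements by an explicit binary linear code of length $\poly(\lambda)$ and constant relative distance $\delta_0$. For each variable and each $l\in[D_0]$, create a table of type $l$ meant to hold its encoding.

Each equation gives a tile, whose table of type $l\le D_0$ is that of its $l$th variable. A circuit of size $\poly(\lambda)$ checks that $D_0$ strings encode a solution of the equation. Apply Theorem~\ref{thm:tester} to it with $\delta=\delta_0/(6D_0)$. The tile has two more tables of its own. One holds $(x,y)$, and the other holds an assignment to each clause of $\psi$. With probability $1/2$, a constraint compares a random bit of $x$ with the corresponding bit in the shared tables. Otherwise it checks that the assignment to a random clause satisfies that clause and agrees with $(x,y)$ on a random one of its variables. From each table that it does not use, the constraint reads a uniformly random variable and ignores it. Thus reads from shared tables are uniform. Completeness is immediate.

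Suppose a tile violates less than a $\min(\delta/2,\delta'/6)$ fraction of its constraints. Then the concatenation of its shared tables is within distance $2\delta$ of an accepted input. Each shared table is within $\delta_0/3$ of the corresponding codeword, so the nearest codewords solve the equation. Give each field variable the decoded value of a random one of its $D_0$ tables. This shows that, in the NO case, at most a $2D_0^{D_0}/|\mathbb F|$ fraction of the tiles are of this kind.
\end{proof}

The next step uses the conditioning argument of Feige and Kilian~\cite{FK00}.

\begin{lemma}\label{lem:FK}
There is a constant $D$ such that, for every constant $s>0$, there is a reduction to tiled CSPs with $D$ types, width $1$ and soundness $s$.
\end{lemma}

\begin{proof}
Start from Lemma~\ref{lem:base}, with $D_1$ types, and let $u$ be a large constant. Replace each table by two tables, so $D=2D_1$. The first is meant to assign values to all $2u$-tuples of its variables, and the second to all tuples of length less than $u$.

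A new constraint of a tile chooses independent old constraints $C_1,\dots,C_{2u}$ of the tile, a random permutation of $[2u]$, and a random $j\in\{0,\dots,u-1\}$. For each old type, let $X=(X_1,\dots,X_{2u})$ be the variables read. Query the first table at the permuted tuple and undo the permutation, obtaining answers $a=(a_1,\dots,a_{2u})$. Query the second table at $X_{\le j}$. Accept if, for every type, the second answer is $a_{\le j}$, and if the first answers satisfy every $C_i$. Completeness is preserved.

Fix an assignment to the new tables and consider one old table. The pairs $(X_i,a_i)$ are exchangeable, the $X_i$ are i.i.d., and the joint law does not depend on the tile. Define
\[
P_j(v)=\Pr[a_{\le j}=v\mid X_{\le j}],\qquad P'_j(v)=\Pr[a_{\le j}=v\mid X_{\le j+1}],\qquad \phi_j=\E\sum_vP_j(v)^2.
\]
Given $X_{\le j}$, the centered conditional expectations of $\mathbf 1\{a_{\le j}=v\}$ on the individual $X_i$, $i>j$, are orthogonal. Their variances are equal and sum to at most $P_j(v)$. Hence $\E\sum_vP'_j(v)^2\le\phi_j+1/u$.

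For each $j$, $X_{\le j}$ and $v$, define a candidate assignment $\sigma$ to the old table. It maps a variable $x$ to the most likely value of $a_{j+1}$ given $X_{\le j}$, $a_{\le j}=v$ and $X_{j+1}=x$. There are $\plog(N)$ candidates. Let $E_i$ be the event that $a_i\ne\sigma(X_i)$, for the candidate with $v=a_{\le j}$. The collision probability of a distribution is at most its largest probability, so
\[
\phi_{j+1}\le\phi_j+1/u-\E\big[P'_j(a_{\le j})\mathbf 1_{E_{j+1}}\big].
\]
The last expectation is thus at most $2/u$ on average over $j$.

Let $v$ now be the second answer, a function of $X_{\le j}$. The event that $a_{\le j}=v$ and $P'_j(v)\le u^{-1/2}$ has probability at most $u^{-1/2}$. Therefore $\Pr[a_{\le j}=v\text{ and }E_{j+1}]\le3/\sqrt u$. By exchangeability the same holds for $E_{j+i}$, for each $1\le i\le u$.

The candidates selected by the second answers depend only on $j$ and $C_1,\dots,C_j$. In a tile that is not exceptional in Observation~\ref{obs:cand}, they satisfy all of $C_{j+1},\dots,C_{j+b}$ with probability at most $s_0^b$, for any $b\le u$. The new constraint is then satisfied with probability at most $s_0^b+3D_1b/\sqrt u$. Choose $b$, and then $u$, large enough.
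\end{proof}

\subsection{Few Accepting Answers}

We combine long codes~\cite{BGS98} with a test in the style of H\aa stad's complete test~\cite{Has99}. As in~\cite{ST00}, many checks reuse a few free values. Here the checks sit at the points of a grid, and the free values are hashes shared along its lines.

\begin{lemma}\label{lem:free}
For every constant $B$ there are an integer $f\ge1$ and a reduction to Boolean tiled CSPs with soundness $2^{-3Bf}$, in which each constraint has at most $2^f$ satisfying assignments.
\end{lemma}

\begin{proof}
Take $D$ from Lemma~\ref{lem:FK}. Let $q$ be a large power of two and let $m=Dq$. Apply that lemma with a soundness $s$ to be chosen in terms of $D$ and $q$, and let $\Sigma$ be the alphabet. The grid $[m]^D$ has $G=m^D$ points and $Dm^{D-1}=G/q$ axis-parallel lines.

{\bf Construction.} A new tile is a choice of an old tile $\omega_g$ for each grid point $g$. To sample a constraint, first choose a constraint $C_g$ of $\omega_g$ for each $g$. A line in direction $l$ \emph{carries} the $m$-tuple of type-$l$ variables read by the constraints on it. The \emph{name} of $g$ consists of $g$, $\omega_g$, $C_g$ and the tuples carried by the $D$ lines through $g$. Let $S_g$ be the set of $\beta=(\beta_1,\dots,\beta_D)\in(\Sigma^m)^D$ whose $D$ entries belonging to $g$ satisfy $C_g$.

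For every possible name, and every $y\in\{\pm1\}^{S_g}$, create a $\pm1$-valued variable. Write $\varphi_g(y)$ for its value. Group these variables into tables of type $g$ according to $\omega_g$ and the old tables containing the variables in the name. Each new table has size $\plog(N)$.

Next choose a uniformly random hash $\Sigma^m\to[2^q]$ for each line, and a uniformly random private hash $(\Sigma^m)^D\to[q]$ for each point. Let
\[
H_g:S_g\to Y=[q]\times[2^q]^D
\]
consist of the private hash of $\beta$ and the line hashes of $\beta_1,\dots,\beta_D$. Let $y_g$ be the restriction to $S_g$ of a uniformly random sign function on $(\Sigma^m)^D$.

A \emph{guess} $c$ specifies one hash value for each line and each point, and so gives an element $c_g\in Y$ for each $g$. The constraint accepts if some guess satisfies
\begin{equation}\label{eq:check}
\varphi_g\big(y_g\cdot(\chi\circ H_g)\big)=\varphi_g(y_g)\,\chi(c_g)\qquad\text{for all $g$ and all }\chi:Y\to\{\pm1\}.
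\end{equation}
An accepted answer is determined by $c$ and the values $\varphi_g(y_g)$. So there are at most $2^f:=(4q)^G$ of them. For completeness, set $\varphi_g(y)=y(\beta)$, where $\beta$ lists the values of a satisfying assignment on the lines through $g$.

{\bf Fourier sampling.} Fix an assignment in the NO case. For $A\subseteq S_g$, let $H_g[A]$ be the set of elements of $Y$ with an odd number of preimages in $A$. Then
\[
\E_\chi\big[\varphi_g(y\cdot(\chi\circ H_g))\chi(c_g)\big]=\sum_{A:\,H_g[A]=\{c_g\}}\widehat\varphi_g(A)\prod_{\beta\in A}y(\beta).
\]
The left side is $\pm1$ when~\eqref{eq:check} holds at $g$ with $y_g=y$. By Parseval's identity, this has probability at most $\sum_{A:\,H_g[A]=\{c_g\}}\widehat\varphi_g(A)^2$ over $y_g$. Sample sets $A_g$ independently with probabilities $\widehat\varphi_g(A_g)^2$. Summing over $c$, the acceptance probability is at most the probability that
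\begin{equation}\label{eq:single}
\text{some guess $c$ has }H_g[A_g]=\{c_g\}\text{ for all }g.
\end{equation}
The sets $A_g$ are independent of the hashes. Call $g$ \emph{small} if $|A_g|\le q^2$. Call the sets \emph{clean} if, for each small $g$ and each $\beta\in A_g$, there is a direction $l$ with the following property: $\beta_l\ne\beta'_l$ for all $\beta'\in A_{g'}$ and all small $g'\ne g$ on the line through $g$ in direction $l$.

{\bf The sets are usually clean.} Each $\widehat\varphi_g(A)^2$ is a multiple of $4^{-|\Sigma|^{mD}}$. So $A_g$ can be sampled as a function of the name of $g$ and an independent seed of constant length. Fix $g$, the tiles at all other points, their constraints and their seeds. For each direction $l$, choose a point $g_l\ne g$ on the line through $g$ in that direction, and an index $i_l\le q^2$.

The name of $g_l$ depends on $(\omega_g,C_g)$ only through the type-$l$ variable of $C_g$. We can therefore define an assignment to the old CSP as follows. Given a variable of type $l$, insert it at this place in the name of $g_l$. Take the $i_l$th element $\beta'$ of $A_{g_l}$, and output the entry of $\beta'_l$ belonging to $g$. Use a default value if there is no such element. If cleanness fails at $g$, one of these at most $(mq^2)^D$ assignments satisfies $C_g$.

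As the other constraints and seeds vary, only $\plog(N)$ assignments arise, and none depends on $\omega_g$. For all but a $2^{-\Omega(\lambda)}$ fraction of the tiles $\omega_g$, each of them satisfies at most an $s$ fraction of $\omega_g$. Take a union bound over $g$. In all but a $2^{-\Omega(\lambda)}$ fraction of the new tiles, the sets are clean with probability at least $1-G(mq^2)^Ds$.

{\bf Clean sets rarely satisfy~\eqref{eq:single}.} Fix clean sets, with $G_1$ small points. If $g$ is not small, \eqref{eq:single} requires exactly one value of its private hash to have an odd number of preimages in $A_g$. By Fourier inversion, this has probability at most
\[
q\cdot\E_{\chi\in\{\pm1\}^q}\Big|\frac1q\sum_i\chi_i\Big|^{|A_g|}\le q\big(2^{1-q}+(1-2/q)^{q^2}\big)\le3q2^{-q}.
\]
These events are independent of each other and of the line hashes.

For the small points, \eqref{eq:single} requires elements $\beta^g\in A_g$ whose hashes agree along every line. There are at most $q^{2G_1}$ choices of elements. Fix one, and assign each small $g$ to a line provided by cleanness for $\beta^g$. If $j$ points are assigned to a line, they supply $j$ distinct inputs to its hash. These all collide with probability at most $2^{-q(j-1)}$. The product over the $G/q$ lines is at most $2^{G-qG_1}$.

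Thus~\eqref{eq:single} has probability at most
\[
(3q2^{-q})^{G-G_1}\,q^{2G_1}\,2^{G-qG_1}\le(6q^22^{-q})^G.
\]
Choose $q$ so that this is at most $\frac12(4q)^{-3BG}$. Then choose $s$ so that $G(mq^2)^Ds$ satisfies the same bound.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:token}}

Take the tiled CSP of Lemma~\ref{lem:free}. Let $D$ now denote its number of types, and $w$ its width. Put
\[
M=\lceil(\log N)^{1-2\eta}\rceil,\qquad \log r=\lceil(\log N)^{1-3\eta}\rceil,\qquad R=4Dw\log r.
\]
Then $R\log\log N=o(M)$ and $M=o(\lambda)$. A \emph{slot} is an $R$-tuple of variables from one table. A \emph{key} is a slot with a label in $\{0,1\}^R$. There are $\poly(N)$ keys.

A \emph{round} chooses a random tile and $M$ independent constraints of it. For each type, these read $Mw$ positions, counted with multiplicity. For each type, the round chooses $\lceil\log N\rceil$ independent uniform $R$-tuples of these positions and \emph{probes} the corresponding slots.

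Suppose each slot has a list of $r$ labels. A round is \emph{covered} if some assignment satisfies its $M$ constraints and gives a listed label to every probed slot.

\begin{claim}\label{cl:cover}
In the NO case, for any such lists, a round is covered with probability at most $2^{-BfM}$.
\end{claim}

\begin{proof}
We use the halving algorithm~\cite{Lit88}. Given a slot and the first $j-1$ bits of a label, predict the $j$th bit by a majority vote among the listed labels with that prefix, breaking ties arbitrarily. On a listed label this makes at most $\log r$ mistakes. Fix $j$, the prefix, and all variables of the slot except the $j$th. As the $j$th variable ranges over the table, the predictions form a candidate assignment. Each table has at most $R\cdot\plog(N)^R=2^{o(M)}$ candidates.

Fix the tile and the $M$ constraints. Call an assignment $\alpha$ to the variables read \emph{dense} if it satisfies these constraints and, for each type, gives a listed label to at least a $1-\frac1{4Dw}$ fraction of the $R$-tuples of positions. For such an $\alpha$, a random tuple and a random $j$, the prediction is wrong with probability at most $\frac1{4Dw}+\frac{\log r}R=\frac1{2Dw}$. By averaging, each of the $D$ tables has a candidate that differs from $\alpha$ in at most $M/(2D)$ positions. Together these candidates satisfy at least $M/2$ of the constraints.

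By Observation~\ref{obs:cand} and a union bound, a dense assignment exists with probability at most
\[
2^{-\Omega(\lambda)}+2^{o(M)}\,2^M\,2^{-3BfM/2}\le\tfrac12\,2^{-BfM}.
\]
Otherwise, each of the at most $2^{fM}$ satisfying assignments passes all the probes with probability at most $(1-\frac1{4Dw})^{\log N}=2^{-\omega(M)}$.
\end{proof}

Let $k$ be the least integer with $F:=2^{fMk}\ge\max(N^A,|\Gamma|^2)$. Sample $L=F^B$ independent tests as follows. A test consists of $k$ independent rounds, so it probes $\plog(N)$ slots. Its views are the assignments to the variables read that satisfy all its constraints; there are at most $F$ of them. The keys of a view are its restrictions to the probed slots.

Each key of a probed slot, independently with probability $r^{-1/2}$, receives one uniformly random token. Other keys receive none. If some view of the test now has more than $K$ tokens, withdraw all tokens of the test. This guarantees load $K$. Withdrawal has probability at most $F\cdot(r^{-1/2}\plog(N))^K=N^{-\omega(1)}$, since $K\log r\ge(\log N)^{1+\eta}$.

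{\bf YES case.} Let $a_p^*$ be the restriction of a fixed satisfying assignment. A key of $a^*_{p'}$ that receives a token from $p$ lies in a slot probed by $p$, and hence is a key of $a_p^*$. The expected fraction of tests with $\tau_p(a_p^*)\ne\emptyset$ is at most $r^{-1/2}\plog(N)$. By Markov's inequality, with probability $1-o(1)$ this fraction is at most $r^{-1/3}\le2^{-(\log N)^{1-4\eta}}$.

{\bf NO case.} By breaking ties, it suffices to consider the $|\Gamma|!$ bijections $h:\Gamma\to[|\Gamma|]$. Fix one, and list the $r$ highest labels of each slot. A test is good for $h$ if the following three conditions hold.
\begin{enumerate}
\item Some round is not covered.
\item In every probed slot, every token is given to some listed key.
\item The tokens are not withdrawn.
\end{enumerate}
Indeed, every view then has an unlisted key, and each token is held by a higher key of the same slot.

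The first condition fails with probability at most $1/L$, by Claim~\ref{cl:cover}. The second fails with probability at most $\plog(N)\,|V|\exp(-\sqrt r/|V|)=N^{-\omega(1)}$. So each test fails to be good with probability at most $2/L$, and at least $F$ tests fail with probability at most $2^F/F!$. Since $F\ge\max(N,|\Gamma|^2)$, the union bound over $h$ is $o(1)$. \qed

\section{Upper Bounds}\label{sec:upper}

Negate the labels, so that a $2$-term DNF becomes a CNF whose two clauses have literal sets $S_1$ and $S_2$. For a literal $j$, let $O_j$ be the {\sf OR} of those literals that are false at every negative example at which $j$ is true.

\begin{observation}\label{obs:or}
If $j\in S_1\cup S_2$, then $O_j$ is true at all positive examples and false at all negative examples at which $j$ is true.
\end{observation}

Indeed, if $j\in S_2$, then all literals of $S_1$ are false at those negative examples, so $O_j$ contains $S_1$. The other case is symmetric.

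\begin{lemma}\label{lem:random}
Let $U$ be a set of literals. Let $G$ be their sum with independent random signs, and let $\theta\in\{0,1,2\}$ be uniform. Suppose at most $k$ literals of $U$ are true at $x$, and some literal of $U$ is true at $y$ and false at $x$. Then the halfspace $G\ge\theta$ separates $x$ and $y$ with probability $\Omega(1/\sqrt{k+1})$.
\end{lemma}

\begin{proof}
With probability $\Omega(1/\sqrt{k+1})$ we have $G(x)\in\{0,1\}$. Condition on all signs except that of the distinguished literal. Then $G(y)\ne G(x)$ with probability at least $1/2$, in which case one of the three thresholds separates the points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For the first part, maintain the set of pairs $(x,y)$, with $x$ negative and $y$ positive, that are not yet separated. Call a literal \emph{light} if it is true at $x$ in less than an $n^{-1/3}$ fraction of these pairs. If some $O_j$ separates at least an $n^{-1/3}$ fraction of the pairs, take it.

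Otherwise, by Observation~\ref{obs:or}, all literals of $S_1\cup S_2$ are light. Every pair therefore has a light literal that is true at $y$ and false at $x$. By Markov's inequality, in at least half the pairs $x$ has at most $4n^{2/3}$ true light literals. Apply Lemma~\ref{lem:random} to the light literals. A random halfspace separates an $\Omega(n^{-1/3})$ fraction of the pairs in expectation, and repeated sampling finds one that separates such a fraction. After $O(n^{1/3}\log m)$ steps all pairs are separated. A lookup table on the values of the halfspaces then fits the sample.

For the second part, apply Lemma~\ref{lem:random} to all $2n$ literals. In the same way, $O(\sqrt n\log m)$ halfspaces separate all distinct sample points. Give each point its majority label.
\end{proof}

\begin{proposition}\label{prop:pac}
$2$-term DNFs are PAC learnable in polynomial time by functions of $O(\sqrt n\log^2(mn))$ halfspaces, where $m$ is the polynomial sample size.
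\end{proposition}

\begin{proof}
We build a conjunction of rules, each accepting all positive examples, until all negative examples are rejected. Now call a literal light if it is true at less than an $n^{-1/2}$ fraction of the remaining negative examples. If some $O_j$ accepts all positive examples and rejects an $n^{-1/2}$ fraction of the remaining negative ones, use it as a rule.

Otherwise all literals of $S_1\cup S_2$ are light, and at least half the remaining negative examples have at most $4\sqrt n$ true light literals. Sample $O(\sqrt n\log(mn))$ {\sf OR}s, each containing each light literal with probability $1/(4\sqrt n)$. With high probability, at each of these sparse examples every false light literal occurs in a false {\sf OR}. Say that a light literal \emph{survives} at a point if it occurs in none of these {\sf OR}s that is false there. The new rule rejects a point if every two surviving literals, possibly equal, are both true at some negative example. It rejects all the sparse examples. It accepts every positive example, since a literal of $S_1$ and a literal of $S_2$ survive there.

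There are $O(\sqrt n\log m)$ rules of the first kind and $O(\log m)$ of the second. The hypothesis, including the table of literal pairs, has description length $\poly(n)\log^2m$. Occam's razor~\cite{BEHW87} completes the proof.
\end{proof}

\appendix

\section{Anti-concentration Bounds}\label{sec:anti}

\begin{proof}[Proof of Lemma~\ref{lem:LO}]
At least $j/2$ of the derivatives have the same sign. Fix the other coordinates. Along any chain in the remaining cube, $G$ changes monotonically by at least $w$ per step. So the set $\{|G|\le aw\}$ has no chain of more than $2a+1$ points, and is a union of at most $2a+1$ antichains. By the LYM inequality, the probability of an antichain is at most the largest probability of a level of the cube. This is $O(1/\sqrt{1+j})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:insens}]
We use induction on $d$; the case $d=0$ is trivial. Let $b=\lceil C_0\xi^{-4}\rceil$ for a large constant $C_0$, and let $\xi'=\xi/(4(b+1)^d)$. Choose $C$ so that $Q\ge\xi^{-C}$ implies both $b^2/Q\le\xi/4$ and the induction hypothesis for $\xi'$. Draw independent uniform indices $i_1,\dots,i_b$. For $I\subseteq[b]$, let $P_I$ be the derivative of $P$ in the coordinates $i_j$, $j\in I$.

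Apply the induction hypothesis to $P_I$ and $i_j$, for each $I$ with $1\le|I|<d$ and each $j\notin I$. Except with total probability $\xi/2$, the indices are distinct and $|P_{I\cup\{j\}}(x)|\le\xi'|P_I(x)|$ for all these pairs. In that case $|P_I(x)|\le\xi'|\partial_{i_j}P(x)|$ whenever $j\in I$ and $|I|\ge2$.

Consider the subcube through $x$ in which $i_1,\dots,i_b$ are free. Expanding around $x$, every point $x'$ of it satisfies
\[
|\partial_{i_j}P(x')-\partial_{i_j}P(x)|\le(b+1)^d\xi'\,|\partial_{i_j}P(x)|\le\tfrac14|\partial_{i_j}P(x)|.
\]
So the subcube is \emph{tame}: on it, each $\partial_{i_j}P$ has constant sign and absolute value in $[w_j,2w_j]$, for some $w_j\ge0$.

Tameness depends only on the indices and on the coordinates of $x$ outside them. Condition on these, for a tame subcube; the free coordinates remain i.i.d. Order them so that $w_1\ge\dots\ge w_b$. The event $|\partial_{i_j}P(x)|>\xi|P(x)|$ is impossible if $w_j=0$. Otherwise it implies $|P(x)|\le2w_j/\xi$. By Lemma~\ref{lem:LO}, applied to the first $j$ free coordinates, it has probability $O(1/(\xi\sqrt j))$. The average over $j\in[b]$ is $O(1/(\xi\sqrt b))\le\xi/2$. A random one of $i_1,\dots,i_b$ is a uniform index independent of $x$, and the lemma follows.
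\end{proof}

\end{document}
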